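# Generalized TASEP from general initial data: the sharp threshold for the directed landscape, and the jamming crossover process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbyshev and Povolotsky studied TASEP with generalized update (GTASEP) at one time, from step and alternating data. They obtained Airy processes for fixed parameters, and two new processes in a jamming limit. We let all parameters vary arbitrarily with time, and prove that GTASEP under KPZ scaling converges to the directed landscape if and only if one explicit quantity tends to infinity. This gives multi-time convergence to the KPZ fixed point for general initial data. In the jamming regime we construct the limiting Markov process for general initial data and compute its transition probabilities. We then prove that it interpolates between coalescing Brownian motions and the KPZ fixed point.

## 1. Introduction

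### 1.1 The model

Let $0<p<1$, $0\le\mu<1$ and $\nu=(\mu-p)/(1-p)$. Then $\mu-\nu=p(1-\nu)$ and $1-\mu=(1-p)(1-\nu)$.

Particles $x_n(t)>x_{n+1}(t)$ move on $\mathbb Z$ in discrete time. In each cluster of adjacent particles, the first jumps one step right with probability $p$. Each later one follows with probability $\mu$, provided its predecessor jumped.

Put $Z_n=x_n+n$, so that a cluster becomes a pile at one site. Labels missing at the front are placed at $+\infty$. Define the height $H_t(j)=\sup\{n:Z_n(t)\ge j\}$, so that $H_t(j)\ge n$ if and only if $Z_n(t)\ge j$. Let $W_{t,j}$ be i.i.d., with $P(W=0)=1-p$ and $P(W=k)=p(1-\mu)\mu^{k-1}$ for $k\ge1$. The dynamics is
$$H_{t+1}(j)=\min\{H_t(j)+W_{t,j},\,H_t(j-1)\}.$$

Give the step $(j,t)\to(j,t+1)$ cost $W_{t,j}$, and the step $(j,t)\to(j+1,t+1)$ cost $0$. Let $D(i,t;j,t')$ be the least cost of a path from $(i,t)$ to $(j,t')$, or $+\infty$ if there is none. Then, as in [Ma, KPS],
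$$H_t(j)=\min_i\{H_0(i)+D(i,0;j,t)\}.\tag{1}$$
This couples all initial conditions. The coupling is monotone and commutes with minima.

### 1.2 Previous results

* **Fixed parameters.** At one time, step data give the Airy$_2$ process and alternating data give the Airy$_1$ process [DP, Theorem 2]. For step data see also Knizel, Petrov and Saenz [KPS].
* **General data.** Matetski and Remenik [MR] found Fredholm determinant formulas for a class of models including GTASEP, and left the KPZ limit for future work. Dauvergne and Zhang [DZ, §1.2] expected landscape convergence for such models. They noted that only pointwise kernel convergence was known, and only in a few cases, such as [Ar].
* **Classical updates.** Dauvergne and Virág [DV] proved landscape convergence for the Seppäläinen–Johansson model, which is $D$ at $\mu=0$. They also treated geometric last passage percolation, which encodes the case $\mu=p$. At the edge of the fan for $\mu=0$, an integer-valued limit appears instead [RVV, Rah].
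* **Jamming regime.** Limits at one time are known for step and alternating data [DP, Theorem 3]. Their convergence to Airy processes is stated in [DP] with a sketch only. Vető [Ve] proved a one-point Gaussian to Tracy–Widom crossover for the related Bernoulli-exponential model.

To my knowledge, for $\mu\notin\{0,p\}$ convergence to the KPZ fixed point was open even for fixed parameters.

### 1.3 The KPZ regime

For a fugacity $z\in(0,1)$, the stationary pile density and current are
$$\rho=\rho(z)=\frac{(1-\nu)z}{(1-z)(1-\nu z)},\qquad J=J(z)=\frac{(\mu-\nu)z}{(1-\mu z)(1-\nu z)}.$$
Set
$$A=z\rho'(z),\qquad \alpha=\frac{J'(z)}{\rho'(z)},\qquad \theta=J-\alpha\rho=\frac{(\mu-\nu)(1-\mu)z^2}{(1-\mu z)^2(1-\nu z^2)}.$$
For an integer time scale $T$, define
$$\sigma^3=\frac{T\theta\,(1-\mu\nu z^3)}{(1-z)(1-\mu z)(1-\nu z)},\qquad \ell=\frac{2\sigma^2}{A},\qquad \Lambda=(1-z)\sigma .\tag{2}$$
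These are the standard KPZ scales: in the notation of [DP], $\sigma/\rho=\kappa_fT^{1/3}$ and $\rho\ell=2\kappa_cT^{2/3}$.

Write $[x,s]=(\lfloor\alpha\lfloor Ts\rfloor+\ell x\rfloor,\lfloor Ts\rfloor)$. For $(i,t)=[x,s]$ and $(j,t')=[y,s']$, put
$$h_T(x,s)=\frac{Jt-\rho i-H_t(i)}{\sigma},\qquad \mathcal L_T(x,s;y,s')=\frac{J(t'-t)-\rho(j-i)-D(i,t;j,t')}{\sigma}.$$
Let $\mathcal L$ be the directed landscape [DOV].

**Theorem 1.** Let $T\to\infty$, with $(p,\mu,z)$ depending on $T$ in an arbitrary way.

**(a)** $\mathcal L_T\to\mathcal L$ in finite-dimensional distributions if and only if $\Lambda\to\infty$. In that case, for any finite set of pairs $s<s'$, the convergence is locally uniform in $(x,y)$.

**(b)** Let $\Lambda\to\infty$. Take deterministic initial data with $h_T(x,0)\le C(1+|x|)$. Suppose they converge to an upper semicontinuous $h_0\not\equiv-\infty$ in the hypograph sense: for every $x$, $\limsup h_T(x_T,0)\le h_0(x)$ for all $x_T\to x$, and $h_T(x_T,0)\to h_0(x)$ for some $x_T\to x$. Then
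$$h_T(y,s)\ \Rightarrow\ \mathfrak h(y,s):=\sup_x\{h_0(x)+\mathcal L(x,0;y,s)\}$$
locally uniformly in $y$. This holds jointly with (a), for finitely many times $s>0$ and finitely many initial data. For the particles, if $t=\lfloor Ts\rfloor$ and $(\theta t-n)/(\rho\ell)\to y$, then jointly
$$\frac{Jt-n-\rho Z_n(t)}{\sigma}\ \Rightarrow\ \mathfrak h(y,s).\tag{3}$$

The process $\mathfrak h$ is the KPZ fixed point [MQR, NQR]. Step data give a narrow wedge, and alternating data ($\rho=1$) give $h_0=0$. So the KPZ theorem of [DP] is the case of fixed parameters, one time, and these two initial conditions.

The threshold has a simple form. Let $w_0=(1-z)/(1-\nu z)$, the stationary probability that a site has no pile. Then
$$\Lambda^3=Tp(1-p)\,w_0^2(1-w_0)^2\Big(\frac{1-\nu z}{1-\mu z}\Big)^3\,\frac{1-\mu\nu z^3}{1-\nu z^2}.\tag{4}$$
Here $(1-\mu z)/(1-\nu z)\in[1-p,1]$, and the last fraction lies in $[1-p,2]$. So for fixed $p$ the criterion is
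$$\sqrt T\,w_0(1-w_0)\to\infty .$$
If $\rho$ is also fixed, then $(1-w_0)^2\sim\rho(1-\nu)$ as $\mu\to1$. The criterion becomes $T(1-\mu)\to\infty$, at any rate however slow.

### 1.4 The jamming regime

Fix $p$, and let $\mu\to1$ so that $(1-\mu)\sqrt T\to0$. Put
$$\omega=\sqrt{p(1-p)T},\qquad L=\frac1{(1-\nu)\omega}\to\infty,\qquad X^T_s(r)=\frac{Z_{n(r)}(\lfloor Ts\rfloor)-p\lfloor Ts\rfloor}{\omega},$$
where $n(r)=\lfloor Lr\rfloor+1$. This covers all the transitional scalings of [DP].

Fix any countable dense set $\mathcal I\subset\mathbb R$ containing $\mathbb Z$. Let $\mathcal S$ be the space of nonincreasing real functions on $\mathcal I\cap[0,\infty)$, with pointwise convergence. Its elements extend monotonically to $[0,\infty)$, uniquely off a countable set.

Define
$$G_s(r,b)=\frac1{2\pi i}\int_{\operatorname{Re}x=\pm1}e^{sx^2/2+bx-r/x}\,\frac{dx}{x},$$
on an upward line, with sign $+$ if $r>0$ and sign $-$ if $r\le0$. Let $G'_s$ be the same integral with an extra factor $-1/x$.

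**Theorem 2.**

**(a)** Suppose the labels are $n\ge1$ and $X_0^T\to X_0$ in $\mathcal S$. Then $X^T_s(r)$ converges, in finite-dimensional distributions in $(s,r)$, to a time-homogeneous Markov process $X$ on $\mathcal S$. For $0=r_0\le r_1<\dots<r_m$ in $\mathcal I$ and $a_1\ge\dots\ge a_m$,
$$P\big(X_s(r_l)\ge a_l,\ 1\le l\le m\big)=\sum_{k\ge0}\frac1{k!}\int\det[K(\xi_i,\xi_j)]_{i,j=1}^k\ \mathsf m^{\otimes k}(d\xi).\tag{5}$$
Here $\mathsf m$ is Lebesgue measure on $[0,r_m]$ plus unit atoms at $r_1,\dots,r_m$, and
$$K(r,r')=\begin{cases}G'_s(r'-r,\,X_0(r')-a_l),& r_{l-1}<r<r_l,\\[2pt] G_s(r'-r,\,X_0(r')-a_l)-G_s(r'-r,\,X_0(r')-a_{l+1}),& r=r_l .\end{cases}$$
The last term is omitted when $l=m$.

**(b)** Suppose the labels are $n\in\mathbb Z$, that $X^T_0\to X_0$ pointwise on $\mathcal I$, and that $\inf_TX^T_0(r)/|r|^{1/3}\to\infty$ as $r\to-\infty$. Then $X^T$ again converges in finite-dimensional distributions. Its limit $X$ is the limit as $k\to\infty$ of the processes of (a), started from $X_0$ restricted to $[-k,\infty)$.

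Since $X_s$ is nonincreasing, (5) determines its law. The two processes of [DP] are time-one marginals of $X$:

* $\mathcal X_{\mathcal A_2\to\mathcal N}(r)=-X_1(r)$, for $X_0\equiv0$ on $[0,\infty)$;
* $\mathcal X^{(\tau)}_{\mathcal A_1\to\mathcal N}(r)=-X_1(\tau^2r)-r$, for $X_0(r)=-r/\tau^2$ on $\mathbb R$.

**Corollary 3.**

**(a)** Put $\Lambda_\tau=(3\tau^2/2)^{1/3}$. Take either of the following initial conditions:

* $h_0$ is the narrow wedge at $0$, and $X_0\equiv0$ on $[0,\infty)$;
* $h_0$ is Lipschitz, and $X_0$ is the inverse function of $b\mapsto-\tau^2b-\tau\Lambda_\tau h_0(\tau b/\Lambda_\tau^2)$.

Then, as $\tau\to\infty$, in finite-dimensional distributions in $(y,s)$,
$$-\frac{\tau^2X_s(r)+r+\tau^3s}{\tau\Lambda_\tau}\ \Rightarrow\ \mathfrak h(y,s),\qquad\text{where } r=\tfrac12\tau^3s-\tau\Lambda_\tau^2y .$$

**(b)** Let $X^\epsilon$ start from $X_0(\cdot/\epsilon)$, where $X_0\in\mathcal S$. As $\epsilon\to0$, the vector $(X^\epsilon_s(\epsilon r_l))_l$ converges in law to the time-$s$ positions of coalescing standard Brownian motions started at $(X_0(r_l))_l$.

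Part (a) proves the "KPZ tails" of [DP], and extends them to several times and general data. In the step case, the limit $\mathcal A_2(y)-y^2$ corresponds to the linear centring used here.

All our limits are finite-dimensional in time. We do not claim uniformity in the time variables.

### 1.5 Results we use

Let $\mathsf p_y$ be the centred Gaussian density of variance $2y$. For $s>0$ and large $c$, let
$$S_{s,x}(b)=\frac1{2\pi i}\int_{\operatorname{Re}v=c}e^{sv^3/3+xv^2+bv}dv=s^{-1/3}e^{\frac{2x^3}{3s^2}-\frac{bx}{s}}\operatorname{Ai}\big(s^{-4/3}x^2-s^{-1/3}b\big).$$
Take $x_1<\dots<x_{m'}$, $y_1<\dots<y_m$ and real numbers $\mathfrak f_k,\mathfrak g_l$. Define block operators between sums of copies of $L^2(\mathbb R_+)$ by
$$\mathbf E_{ll'}(\xi,\xi')=1_{l<l'}\,\mathsf p_{y_{l'}-y_l}(\mathfrak g_l+\xi-\mathfrak g_{l'}-\xi'),\qquad \mathbf E'_{kk'}(\xi,\xi')=1_{k<k'}\,\mathsf p_{x_{k'}-x_k}(\mathfrak f_k-\xi-\mathfrak f_{k'}+\xi'),$$
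$$\mathbf\Phi_{lk}(\xi,\xi')=S_{s,x_k-y_l}(\mathfrak f_k-\mathfrak g_l-\xi-\xi'),\qquad \mathbf\Psi_{kl}(\xi,\xi')=S_{s,y_l-x_k}(\mathfrak f_k-\mathfrak g_l-\xi-\xi').$$

**Fact A** ([MQR]; see also [QR, §1.1]). For the KPZ fixed point started from narrow wedges of heights $\mathfrak f_k$ at $x_k$,
$$P(\mathfrak h(y_l,s)\le\mathfrak g_l\ \forall l)=\det\big(I-(I+\mathbf E)^{-1}\mathbf\Phi(I+\mathbf E')^{-1}\mathbf\Psi\big).$$

This is the extended kernel formula of [MQR]. Expanding its hitting operator by inclusion–exclusion over the wedges gives $\det(I+\mathbf E-\mathbf\Phi(I+\mathbf E')^{-1}\mathbf\Psi)$. One then removes the unipotent factor $I+\mathbf E$.

**Fact B** ([DZ, Theorem 1.3 and the remark after it]). Let NW be the set of functions that are rational-valued on a finite nonempty subset of $\mathbb Q$ and equal $-\infty$ elsewhere. Let $\mathcal K_{s,s'}$, for $s\le s'$ in a countable dense set, be random maps from NW to the state space of the KPZ fixed point. Assume that:

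1. $\mathcal K_{s,s'}f$ has the law of the KPZ fixed point started from $f$, at time $s'-s$;
2. the maps for disjoint time intervals are independent;
3. if $s\le s'<s''$ and $g\le\mathcal K_{s,s'}f$, then $\mathcal K_{s',s''}g\le\mathcal K_{s,s''}f$;
4. the maps commute with adding rational constants.

Then there is a directed landscape with $\mathcal K_{s,s'}f(y)=\sup_x\{f(x)+\mathcal L(x,s;y,s')\}$ for all $s<s'$ and $f\in\mathrm{NW}$.

## 2. Scales and a local expansion

**Lemma 4.** If $\Lambda\to\infty$, then each of
$$\sigma,\quad \hat\sigma:=\frac\sigma\rho,\quad \frac{\rho\ell}\sigma,\quad \ell,\quad \frac{\theta T}{\rho\ell},\quad \frac{(1-\alpha)T}\ell,\quad \frac{\alpha T}\ell$$
tends to infinity.

*Proof.* We have $\sigma\ge\Lambda$, $\hat\sigma=\Lambda/(1-w_0)$, and
$$\frac{\rho\ell}\sigma=2\Lambda\,\frac{1-\nu z}{1-\nu z^2}\ge\Lambda .$$
Hence $\ell\ge\Lambda^2$. Next,
$$\frac{\theta T}{\rho\ell}=\frac\sigma2\,\frac{(1-\mu z)(1-\nu z^2)}{1-\mu\nu z^3}\ge\frac\Lambda4 .$$
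For $\nu\ge0$ this uses $1-\mu\nu z^3\le(1-\mu z)+(1-\nu z^2)$. For $\nu<0$ it uses $1-\mu\nu z^3\le1-\nu z^2$.

Since $J\le\rho$, we have $\rho(1-\alpha)\ge\theta$, so $(1-\alpha)T/\ell\ge\Lambda/4$. Finally,
$$\frac{\alpha T}\ell=\frac\Lambda2\cdot\frac{1-\mu z}{1-\mu}\cdot\frac{1-\nu z^2}{z(1-\nu z)}\cdot\frac{1-\mu\nu z^2}{1-\mu\nu z^3}\ \ge\ \frac\Lambda2\cdot1\cdot1\cdot\frac12 .\qquad\square$$

We use two complex variables, related by an involution:
$$u=\frac{1-w}{1-\nu w},\qquad w=\frac{1-u}{1-\nu u},\qquad 1-p+pw=\frac{1-\mu u}{1-\nu u}.$$
The point $u=z$ corresponds to $w=w_0$. Define
$$\Omega_{n,j,t}=u^nw^{-j}(1-p+pw)^t .$$
We write $\Omega(w)$ or $\Omega[u]$ according to the variable used. Put $\Delta=w_0/\hat\sigma=w_0(1-w_0)/\Lambda$.

Say that a sequence of integer triples $(n,j,t)$ *has limit* $(\zeta,x,s)$ if
$$\frac{Jt-\rho j-n}\sigma\to\zeta,\qquad \frac{j-\alpha t}\ell\to x,\qquad \frac tT\to s\ge0 .$$
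When $\Lambda\to\infty$, bounded changes in $n,j,t$ do not affect the limit. Rounding conventions are therefore immaterial below.

**Lemma 5.** Let $\Lambda\to\infty$, and let $(n,j,t)$ have limit $(\zeta,x,s)$. Then both
$$\frac{\Omega[ze^{v/\sigma}]}{\Omega[z]}\qquad\text{and}\qquad\frac{\Omega(w_0-\Delta v)}{\Omega(w_0)}$$
converge to $e^{sv^3/3+xv^2-\zeta v}$, locally uniformly in $v\in\mathbb C$.

*Proof.* We have
$$u\,\partial_u\log\Omega=n+j\rho(u)-tJ(u)=(n+\rho j-Jt)+(j-\alpha t)(\rho(u)-\rho)+t\big(\theta+\alpha\rho(u)-J(u)\big).$$
The last two terms factor:
$$\rho(u)-\rho=\frac{(1-\nu)(u-z)(1-\nu zu)}{(1-u)(1-z)(1-\nu u)(1-\nu z)},\qquad \theta+\alpha\rho(u)-J(u)=\frac{\theta\,(1-u/z)^2(1-\mu\nu z^2u)}{(1-u)(1-\mu u)(1-\nu u)} .$$
For the second identity, the numerator has degree at most three, constant term $\theta$, cubic coefficient $-\theta\mu\nu$, and a double zero at $z$. These facts determine it.

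Let $u=ze^{v/\sigma}$ with $v$ bounded. Then $(1-au)/(1-az)=1+O(1/\Lambda)$, uniformly in real $a\le1$. By (2), $\partial_v\log\Omega\to-\zeta+2xv+sv^2$. This gives the first limit.

The second limit follows, because
$$\frac w{w_0}-1=-\frac{(1-\nu)(u-z)}{(1-z)(1-\nu u)}=-\frac v{\hat\sigma}\,(1+o(1)).\qquad\square$$

## 3. Exact formulas

The first lemma is a cumulative form of the Schütz-type formula [Sch, DPPP]. We prove it directly. All residues are taken in $w$.

**Lemma 6.** Start $N$ particles at $Z_n(0)=y_n$, and let $a_1\ge\dots\ge a_N$ be integers. Then $P(Z_n(t)\ge a_n\ \forall n)=\det M$, where
$$M_{in}=(\operatorname{Res}_0+\operatorname{Res}_1)\ \frac{u^{i-n}w^{y_n-a_i}(1-p+pw)^t}{w-1}.$$

*Proof.* Regard $F_t(y)=\det M$ as a function on all of $\mathbb Z^N$.

*Initial value.* Let $t=0$ and $y_1\ge\dots\ge y_N$. If $y_n\ge a_n$ for all $n$, then $M$ is upper triangular with unit diagonal.

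If $y_l<a_l$, consider $i\le l\le n$. The integrand has poles only at $0$ and $1$, and is $O(w^{-2})$ at infinity. So $M$ has an $l\times(N-l+1)$ zero block, and $\det M=0$.

*Evolution.* Let $U_n$ be the shift $y_n\mapsto y_n+1$. Clearly $F_{t+1}=\prod_n(1-p+pU_n)F_t$. We must show that this product acts on $F_t$ as the true transition operator does.

Since $(1-\nu w)u^{-n}=(1-w)u^{-n-1}$, two columns coincide in
$$(1-\nu U_n)(1-U_{n+1})F_t(y)\qquad\text{when }y_n=y_{n+1},$$
so this expression vanishes.

More generally, let $y_k=\dots=y_l$ with $k<l$. Let $Q$ be a polynomial in the shifts other than $U_k$ and $U_l$, of degree at most one in each. Then
$$Q\,(1-\nu U_k)(1-U_l)F_t(y)=0.\tag{6}$$
To see this, expand $Q$ in products of factors $1-\nu U_n$ and $1-U_n$, which is possible as $\nu\ne1$. Every resulting term of (6) contains an adjacent pair $(1-\nu U_n)(1-U_{n+1})$ with $k\le n<l$.

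Let $\mathcal G_{k,l}$ be the one-step operator of a pile with labels $k,\dots,l$. Then $\mathcal G_{l,l}=1-p+pU_l$, and $\mathcal G_{k,l}=1-p+pU_k+\mu U_k(\mathcal G_{k+1,l}-1)$. Hence
$$\mathcal G_{k,l}-(1-p+pU_k)\,\mathcal G_{k+1,l}=-(1-p)(1-\nu U_k)(\mathcal G_{k+1,l}-1).$$
The last factor is a linear combination of the products $U_{k+1}\cdots U_{n-1}(1-U_n)$ with $k<n\le l$. By (6), we may therefore split off the particles of each pile one at a time, replacing each by its free factor $1-p+pU_n$. So $F_t$ solves the backward equation. $\square$

We now bring this determinant into the shape of Fact A. Take integers
$$b_1<\dots<b_{m'},\qquad a_1<\dots<a_m,\qquad g_1>\dots>g_m>f_1>\dots>f_{m'},$$
with $0\le a_l-b_k\le t$ for all $k,l$. Put
$$e_l=u^{g_l}w^{-a_l},\qquad e'_k=u^{f_k}w^{-b_k},\qquad R=\frac{(1-\nu w)(1-p+pw)^t}w,$$
$$F_{lk}=\frac{wR\,e_l}{e'_k}=(1-w)\,\Omega_{g_l-f_k-1,\,a_l-b_k,\,t}.$$
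Let $[w^q]$ denote a Laurent coefficient at $0$. For integers $q,q'\ge0$, define
$$E_{ll'}(q,q')=1_{l<l'}\,[w^{q-q'}]\frac{e_{l'}}{e_l},\qquad E'_{kk'}(q,q')=1_{k<k'}\,[w^{q'-q}]\frac{e'_{k'}}{e'_k},$$
$$\Phi_{lk}(q,q')=-\operatorname{Res}_1\frac{w^{-q-q'-1}}{F_{lk}},\qquad \Psi_{kl}(q,q')=\operatorname{Res}_0\,w^{q+q'-1}F_{lk}.$$

**Proposition 7.**
$$P\big(f_k+D(b_k,0;a_l,t)\ge g_l\ \ \forall k,l\big)=\det\big(I-(I+E)^{-1}\Phi(I+E')^{-1}\Psi\big).$$

The matrices $E,E'$ are nilpotent. Each row of $E$ and each column of $E'$ has finite support, as does the whole of $\Psi$. So all products are finite sums, and the determinant is a finite one.

*Proof.* Shift all $f_k,g_l$ so that $f_{m'}=0$. Set $N=f_0=g_1$ and $g_{m+1}=0$.

*Step 1: reduction to Lemma 6.* Put the labels $f_k<n\le f_{k-1}$ at site $b_k-1$. For $i\ge b_k$ we have $D(b_k,0;a_l,t)\le D(i,0;a_l,t)$, because the free diagonal path from $b_k$ meets every path from $i$ to $a_l$. By (1), our event is $\{H_t(a_l)\ge g_l\ \forall l\}$.

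By Lemma 6, its probability is $\det[(\operatorname{Res}_0+\operatorname{Res}_1)\,r_iRc_n]$, where
$$r_i=\frac{u^iw^{-a_l}}{w-1}\quad(g_{l+1}<i\le g_l),\qquad c_n=\frac{u^{-n}w^{b_k}}{1-\nu w}\quad(f_k<n\le f_{k-1}).$$

*Step 2: change of bases.* At $w=1$, the function $r_i$ vanishes to order exactly $i-1$, and $c_n$ has a pole of order exactly $n$. So their spans have unique bases $\hat r_i$ and $\hat c_n$ such that, near $1$,
$$\hat r_i=(w-1)^{i-1}+O((w-1)^N),\qquad \hat c_n=\frac{(w-1)^{-n}}R+O(1).$$
The matrix $[\operatorname{Res}_1r_iRc_n]$ is unitriangular, and $[\operatorname{Res}_1\hat r_iR\hat c_n]$ is the identity. The two changes of basis together thus preserve the determinant. The probability is therefore
$$\det[\delta_{in}+\operatorname{Res}_0\hat r_iR\hat c_n].$$

*Step 3: computing the new bases.* Let $\mathcal P_d$ be the space of rational functions that vanish at infinity and whose only pole is at $1$, of order at most $d$. The $r_i$ of block $l$ span $e_l\mathcal P_{g_l-g_{l+1}}$. The $c_n$ of block $k$ span $\mathcal P_{f_{k-1}-f_k}/e'_k$. Accordingly, write
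$$\hat r_i=\sum_le_l\,\varphi^i_l,\qquad \hat c_i=\sum_k\frac{\psi^i_k}{e'_k}.$$

Let $\Pi$ denote the principal part at $1$. Apply $\Pi$ to $\hat r_i/e_l$ and to $e'_k\hat c_i$. The terms with $l'<l$, respectively $k'>k$, are holomorphic at $1$. Thus
$$\varphi^i_l+\sum_{l'>l}\Pi\Big(\varphi^i_{l'}\frac{e_{l'}}{e_l}\Big)=\Pi\,\frac{(w-1)^{i-1}}{e_l}=:\tilde\varphi^i_l,\qquad \psi^i_k+\sum_{k'<k}\Pi\Big(\psi^i_{k'}\frac{e'_k}{e'_{k'}}\Big)=\Pi\,\frac{e'_k}{(w-1)^iR}=:\tilde\psi^i_k .$$

Each function inside the two sums has poles only at $0$ and $1$, and vanishes at infinity. On such a function, $\Pi$ deletes the negative powers of the Laurent series at $0$. Identify elements of $\mathcal P_d$ with their column vectors of Taylor coefficients at $0$. The equations become
$$(I+E)\varphi^i=\tilde\varphi^i,\qquad (I+E')^{\mathsf T}\psi^i=\tilde\psi^i .$$

*Step 4: conclusion.* For $q\ge0$ we have $[w^q]\Pi f=-\operatorname{Res}_1(w^{-q-1}f)$. Moreover, $1/e_l$ has a pole of order at most $N$ at $1$, and $e'_k/R$ is holomorphic there. Multiplying Laurent series at $1$ gives
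$$\sum_{i=1}^N\tilde\varphi^i_l(q)\,\tilde\psi^i_k(q')=\operatorname{Res}_1\frac{w^{-q-q'-2}\,e'_k}{R\,e_l}=-\Phi_{lk}(q,q').$$
Also $\operatorname{Res}_0\hat r_iR\hat c_n=(\psi^n)^{\mathsf T}\Psi\varphi^i$. By Sylvester's identity the probability equals $\det(I+\sum_i\varphi^i(\psi^i)^{\mathsf T}\Psi)$, which is the claim. $\square$

## 4. Asymptotics, uniformly in the parameters

Throughout this section $\Lambda\to\infty$. We replace steepest descent curves by circles, on which a sign condition gives a global bound for all parameter values.

**Lemma 8.** Let $(n,j,t)$ have limit $(\zeta,x,s)$ with $s>0$, and let $F=(1-w)\Omega_{n,j,t}$. For integers $q\ge0$, put
$$I_+(q)=\frac{\hat\sigma\operatorname{Res}_0(w^{q-1}F)}{w_0^qF(w_0)},\qquad I_-(q)=-\hat\sigma\,w_0^qF(w_0)\operatorname{Res}_1\frac{w^{-q-1}}F .$$
Then $|I_\pm(q)|\le Ce^{-q/\hat\sigma}$ for all $q$ and all large $T$. If $q/\hat\sigma\to\xi$, then $I_\pm(q)\to S_{s,\pm x}(-\zeta-\xi)$.

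*Proof.* Absorb the factor $1/w$ into $\Omega$ by replacing $j$ with $j\pm1$. By Lemma 4, $n\ge1$ and $1\le j\le t-1$ for large $T$. Then
$$I_\pm(q)=\pm\frac1{2\pi i\Delta}\oint_{C_\pm}\left[\Big(\frac w{w_0}\Big)^q\,\frac{1-w}{1-w_0}\,\frac{\Omega(w)}{\Omega(w_0)}\right]^{\pm1}dw,\tag{7}$$
where $C_+$ encloses no pole other than $0$, and $C_-$ no pole other than $1$.

Fix $c\ge2$ with $sc\ge|x|+4$. We take $C_\pm$ to be a circle or line, symmetric about the real axis, through $w_*=w_0\mp c\Delta\in(0,1)$.

*The modulus on a circle.* Let the centre be $w_*+1/\kappa$, and put $Y=|w-w_*|^2$. For real $a$ and $w$ on the circle,
$$\frac{|w-a|^2}{|w_*-a|^2}=1+\gamma_aY,\qquad \gamma_a=\beta_a(\beta_a+\kappa),\qquad \beta_a=\frac1{w_*-a}.$$
Let $o=-(1-p)/p$, and set $\beta_{1/\nu}=0$ if $\nu=0$. Since $-p/(1-p)\le\nu<1$,
$$\beta_1<\beta_{1/\nu}\le\beta_o<\beta_0,\qquad \beta_1<0<\beta_o .$$
Both $\Delta\beta_0$ and $\Delta\beta_1$ are $O(1/\Lambda)$, so $\Delta\beta_a\to0$ for all four points.

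Define $g(Y)=\pm\log|\Omega(w)/\Omega(w_*)|^2$. Then
$$\pm g(Y)=n\log(1+\gamma_1Y)-n\log(1+\gamma_{1/\nu}Y)+t\log(1+\gamma_oY)-j\log(1+\gamma_0Y).$$
Collect equal $\gamma$'s, and write $g=\sum\epsilon_a\log(1+\gamma_aY)$. Suppose that $\gamma_*$ is one of the four $\gamma_a$ and that
$$\epsilon_a\gamma_a(\gamma_a-\gamma_*)\ge0\quad\text{for every term.}\tag{8}$$
Then each term of $(1+\gamma_*Y)g'(Y)$ is nonincreasing in $Y$. Hence
$$g'(Y)\le\frac{g'(0)}{1+\gamma_*Y}.\tag{9}$$

*The contour $C_+$.* Take $\kappa=-\beta_0-\beta_o$. Then
$$\gamma_0=\gamma_o<0<\gamma_1,\qquad \gamma_o\le\gamma_{1/\nu}<\gamma_1 .$$
The combined exponent of $\gamma_o$ is $t-j\ge0$. So (8) holds with $\gamma_*=\gamma_{1/\nu}$.

This is a circle of Apollonius separating $0$ from $o$. Its disc contains $0$ and meets $\mathbb R$ inside $(o,w_*]$, so it excludes $1/\nu$. Since $\gamma_0<0$, we have $|w|\le w_*$ on $C_+$.

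*The contour $C_-$.* Take $\kappa=-\beta_1-\max(\beta_{1/\nu},0)$. Then $\beta_o+\kappa>0$, so $\gamma_0>\gamma_o>0$. There are two cases.

* If $\nu\ge0$, then $\gamma_1=0$ and $\gamma_{1/\nu}\le0$. The circle is centred at $1$ and excludes $0$ and $o$, the only other possible poles.
* If $\nu<0$, then $\gamma_1=\gamma_{1/\nu}>0$, and these two terms cancel. The contour bounds the region $\{|u|<u(w_*)\}$ of the sphere, which contains $1$ but neither $0$ nor $o$. It may contain $\infty$, where the integrand is $O(w^{-2})$.

In both cases (8) holds with $\gamma_*=\gamma_o$. In both cases $|w|\ge w_*$ and $|1-w|\ge1-w_*$ on $C_-$.

*The bound.* On both contours, $\Delta\kappa\to0$ and $\Delta^2\gamma_*\to0$. We have
$$\pm g'(0)=\kappa(\log\Omega)'(w_*)-(\log\Omega)''(w_*).$$
Lemma 5 therefore gives $\Delta^2g'(0)\to-2(sc\pm x)\le-8$. By (9), $g'(Y)\le-6/(\Delta^2+Y)$ for large $T$. Writing $w=w_0-\Delta v$ and integrating, we get
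$$\Big|\frac{\Omega(w)}{\Omega(w_*)}\Big|^{\pm1}\le\big(1+|v\mp c|^2\big)^{-3}\qquad\text{on all of }C_\pm .$$

The other factors in (7) satisfy
$$|w/w_0|^{\pm q}\le e^{-q/\hat\sigma},\qquad \Big|\frac{1-w}{1-w_0}\Big|^{\pm1}\le C(1+|v|).$$
Also, $\Omega(w_*)/\Omega(w_0)$ has a finite nonzero limit. Arc length from $w_*$ is at most $\pi/2$ times chord length, so these bounds are uniformly integrable along the contours. This proves the estimate.

In the variable $v$, the contours converge to the lines $\operatorname{Re}v=\pm c$. The signs in (7) orient both lines upward. Lemma 5 and dominated convergence give the limits, after substituting $v\mapsto-v$ in $I_-$. $\square$

**Proposition 9.** The vector $\big(\max_k\{\mathfrak f_k+\mathcal L_T(x_k,0;y_l,s)\}\big)_{l\le m}$ converges in law to the vector $(\mathfrak h(y_l,s))_{l\le m}$ of Fact A.

*Proof.* Take $(b_k,0)=[x_k,0]$, $(a_l,t)=[y_l,s]$, and
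$$f_k=\lfloor-\rho b_k-\sigma\mathfrak f_k\rfloor,\qquad g_l=\lfloor Jt-\rho a_l-\sigma\mathfrak g_l\rfloor .$$
By Lemma 4, Proposition 7 applies for large $T$. Its event is $\{\mathfrak f_k+\mathcal L_T(x_k,0;y_l,s)\le\mathfrak g_l\ \forall k,l\}$, up to changes of at most $1/\sigma$ in $\mathfrak f_k$ and $\mathfrak g_l$.

Conjugate the matrices by multiplying

* coordinate $(l,q)$ by $e_l(w_0)w_0^q$;
* coordinate $(k,q)$ by $e'_k(w_0)w_0^{-q-1}/R(w_0)$.

Embed $\ell^2(\mathbb Z_{\ge0})$ in $L^2(\mathbb R_+)$ as the step functions of mesh $1/\hat\sigma$. Neither operation changes the determinant.

The kernels of $\Psi_{kl}$ and $\Phi_{lk}$ become $I_+(q+q')$ and $I_-(q+q')$, for a triple with limit $(\mathfrak g_l-\mathfrak f_k,\,y_l-x_k,\,s)$. By Lemma 8, they converge to $\mathbf\Psi_{kl}$ and $\mathbf\Phi_{lk}$ in Hilbert–Schmidt norm.

The series $1/u=1+(1-\nu)\sum_{n\ge1}w^n$ has positive coefficients. So for $l<l'$, the conjugated block $E_{ll'}$ is the compression of convolution with a probability law. The generating function of this law is $\chi(w_0\,\cdot)/\chi(w_0)$, where
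$$\chi=e_{l'}/e_l=\Omega_{g_{l'}-g_l,\,a_{l'}-a_l,\,0}.$$
By Lemma 5, the law rescaled by $\hat\sigma$ converges to the Gaussian of mean $\mathfrak g_{l'}-\mathfrak g_l$ and variance $2(y_{l'}-y_l)$. Hence the blocks are contractions, and $E\to\mathbf E$ strongly. In the same way, $E'\to\mathbf E'$ strongly.

The inverses of $I+E$ and $I+E'$ are fixed polynomials in $E$ and $E'$. Therefore $(I+E)^{-1}\Phi$ and $(I+E')^{-1}\Psi$ converge in Hilbert–Schmidt norm. Their product converges in trace norm, so the determinants converge to that of Fact A. $\square$

## 5. Proof of Theorem 1

### 5.1 Stationary measures

For $0<u<1$, let $\pi_u$ be the law on $\mathbb Z_{\ge0}$ given by
$$\pi_u(k)=w(u)\,(1-\nu1_{k>0})\,u^k .$$
It has mean $\rho(u)$ and variance $u\rho'(u)$. Let $P_{z_-,z_+}$ denote the system with $H_0(0)=0$ and independent piles $\eta_i=H_0(i)-H_0(i+1)$, of law $\pi_{z_-}$ for $i<0$ and $\pi_{z_+}$ for $i\ge0$.

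Part (a) below is the Burke property [Ma]. Part (b) adapts an identity of Rains [Rai], in the manner of [EJS].

**Lemma 10.** (a) The product measure with marginal $\pi_u$ is invariant.

(b) For $z_->z_+$ and $0\le j\le t$,
$$P_{z_-,z_+}(H_t(j)\le n)\le E_{z_-,z_+}\Big(\frac{z_-}{z_+}\Big)^{n-H_t(j)}=\frac{\Omega_{n,j,t}[z_-]}{\Omega_{n,j,t}[z_+]}.$$

*Proof.* A pile $\eta\sim\pi_u$ splits into $\min(\eta,W)$ movers and $(\eta-W)^+$ stayers. The probability of $a$ movers and $b$ stayers is $w(u)\,\mathsf v(a)\,\mathsf s(b)\,u^{a+b}$. Here $\mathsf v(0)=\mathsf s(0)=1$, and for $a,b\ge1$,
$$\mathsf v(a)=(\mu-\nu)\mu^{a-1},\qquad \mathsf s(b)=1-\mu .$$
So movers and stayers are independent. Each new pile consists of the stayers at its site and the movers from the left neighbour. This proves (a).

Now consider $P_{z_+,z_+}$. The difference $H_0(j-t)-H_t(j)$ is the sum, over $0\le k<t$, of the number of stayers at site $j-t+k$ at time $k$.

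The $k$th term is independent of the piles strictly to its right at time $k+1$, and of the later weights. These determine all later terms. So the terms are i.i.d., with generating function $\Theta(z_+\,\cdot)/\Theta(z_+)$, where
$$\Theta(u)=\frac{1-\mu u}{1-u}=\frac{1-p+pw}w .$$

The height $H_t(j)$ depends only on the weights and on the piles $\eta_i$ with $i\ge j-t$. On these variables, the density of $P_{z_-,z_+}$ with respect to $P_{z_+,z_+}$ is
$$(z_-/z_+)^{H_0(j-t)}\big(w(z_-)/w(z_+)\big)^{t-j}.$$
Multiplying by $(z_-/z_+)^{n-H_t(j)}$ and taking expectations gives the identity. The inequality is Markov's. $\square$

### 5.2 Sufficiency in (a)

Assume $\Lambda\to\infty$.

**Finite-dimensional convergence.** Take a countable dense set of times containing the prescribed ones. By Proposition 9 and translation invariance, the values of $\mathcal L_T$ at these times and at rational $x,y$ are tight. Let $\mathcal M$ be a subsequential limit.

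For $f\in\mathrm{NW}$ and $y\in\mathbb Q$, set $\mathcal K_{s,s}f=f$ and
$$\mathcal K_{s,s'}f(y)=\max_x\{f(x)+\mathcal M(x,s;y,s')\}.$$
By Proposition 9, this has the law of the KPZ fixed point restricted to $\mathbb Q$. It therefore extends continuously to $\mathbb R$, and condition 1 of Fact B holds.

Condition 2 follows from the independence of the weights. Condition 3 follows from the triangle inequality for $D$. Condition 4 is immediate. Hence $\mathcal M$ is the restriction of a directed landscape.

**Spatial decay.** Fix $s>0$, and abbreviate $\mathcal L_T(x;y)=\mathcal L_T(x,0;y,s)$. By (1),
$$h_T(y,s)=\sup_x\{h_T(x,0)+\mathcal L_T(x;y)\}.$$
We claim that for every $y$ and every $\lambda>0$,
$$\sup_x\{\mathcal L_T(x;y)+\lambda|x|\}\ \text{ is bounded above in probability.}\tag{10}$$

Take $z_\pm=ze^{\lambda_\pm/\sigma}$ with $\lambda_-=\lambda_++1$. These lie in $(0,1)$ for large $T$. Lemmas 10 and 5 give
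$$\limsup_T P_{z_-,z_+}\big(h_T(y,s)\ge\zeta\big)\le Ce^{-\zeta}.$$

On $\pm x\ge0$, the function $h_T(\cdot,0)$ is a random walk. Its slope is $2\lambda_\pm+o(1)$ and its variance is $2+o(1)$ per unit length. Let $B$ be its centred part. Kolmogorov's maximal inequality on dyadic intervals shows that $\sup_x(|B(x)|-|x|)$ is tight. For large $T$, this bound does not depend on $\lambda_\pm$.

The choice $\lambda_+=\lambda+1$ now proves (10) for $x\ge0$. The choice $\lambda_-=-\lambda-1$ proves it for $x\le0$.

**Equicontinuity.** We compare with stationary solutions, following Cator and Pimentel [CP]. Paths that exchange order must meet. Hence, for $x\le x'$ and $y\le y'$,
$$\mathcal L_T(x;y)+\mathcal L_T(x';y')\ge\mathcal L_T(x;y')+\mathcal L_T(x';y).\tag{11}$$

Fix $a,\epsilon>0$. Let $h^\lambda$ be the rescaled stationary height with fugacity $ze^{\lambda/\sigma}$, and let $B$ be the centred part of its initial data. By (10) and Proposition 9, there is $C$ independent of $\lambda$ such that, for large $T$, with probability at least $1-\epsilon$,
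$$|B(x)|\le C+|x|\ \text{ and }\ \mathcal L_T(x;-a)\le C-|x|\ \text{ for all }x,\qquad \mathcal L_T(a+1;-a)\ge-C .$$

Take $\lambda>4C+a+1$. On this event, $h^\lambda(x,0)+\mathcal L_T(x;-a)$ is strictly larger at $x=a+1$ than at any $x\le a$. By (11), the same holds with $-a$ replaced by any $y\in[-a,a]$. So $h^\lambda(y,s)$ has a maximizer $x_y>a$.

Using (11) again, for $|x|\le a$ and $-a\le y\le y'\le a$,
$$\mathcal L_T(x;y')-\mathcal L_T(x;y)\le\mathcal L_T(x_y;y')-\mathcal L_T(x_y;y)\le h^\lambda(y',s)-h^\lambda(y,s).$$
The mirror argument gives a lower bound by the increments of $h^{-\lambda}$.

By Lemma 10(a), $h^{\pm\lambda}(\cdot,s)$ has i.i.d. steps. By Lemma 5 with $t=0$, its increments have Gaussian limits. By Skorokhod's invariance principle for row-wise i.i.d. arrays, the increment process converges to a Brownian motion with drift.

So $\mathcal L_T$ is asymptotically equicontinuous in $y$ on $[-a,a]^2$, in probability. The law of $D$ is invariant under a half turn of the lattice with paths reversed, which gives the same in $x$. Translation invariance covers the other pairs of times. Together with convergence at rational points, this proves locally uniform convergence.

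### 5.3 Proof of (b)

For $x\ge0$ and $|y|\le a$, (11) gives
$$\mathcal L_T(x;y)\le\mathcal L_T(x;a)+\mathcal L_T(0;y)-\mathcal L_T(0;a).$$
There is a similar bound for $x\le0$. So (10) holds uniformly in $|y|\le a$.

Pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $\mathcal L_T\to\mathcal L$ locally uniformly at the times considered, and
$$h_T(x,0)+\mathcal L_T(x;y)\le C'-|x|\qquad\text{for all }x\text{ and }|y|\le a,$$
with a finite random $C'$.

Let $y_T\to y$ in $[-a,a]$. The sequences with $h_T(x_T,0)\to h_0(x)$ give $\liminf h_T(y_T,s)\ge\mathfrak h(y,s)>-\infty$. Hence the maximizers for $h_T(y_T,s)$ stay bounded. Passing to convergent subsequences of maximizers gives $\limsup h_T(y_T,s)\le\mathfrak h(y,s)$. This proves locally uniform convergence.

For (3), fix $\zeta$, and let $j$ be an integer nearest to $(Jt-n-\sigma\zeta)/\rho$. By Lemma 4, $(j,t)=[y_T,s]$ for some $y_T\to y$. Then
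$$\frac{H_t(j)-n}\sigma=\zeta-h_T(y_T,s)+o(1).$$
Since $Z_n(t)\ge j$ if and only if $H_t(j)\ge n$, (3) follows.

### 5.4 Necessity in (a)

Suppose that $\mathcal L_T\to\mathcal L$ in finite-dimensional distributions, but $\Lambda$ is bounded along a subsequence. Recall that $\mathcal L(x,0;0,1)+x^2$ has the GUE Tracy–Widom law, which is atomless and unbounded above.

The finite values of $\mathcal L_T(0,0;0,1)$ lie in a coset of $\sigma^{-1}\mathbb Z$. So $\sigma\to\infty$, and hence $z\to1$ along the subsequence.

The function $x\mapsto\mathcal L_T(x,0;0,1)$ is constant on $[0,1/\ell)$, while the limit laws at different $x\ge0$ are different. So $\ell\to\infty$.

Now $\rho\ell/\sigma\le2\Lambda/z$ is bounded. Hence $(1-w_0)/\Lambda=\rho/\sigma\to0$, and so $w_0\to1$. Since $D\ge0$ and $1-\mu z\le1-\mu\nu z^3$,
$$\mathcal L_T(0,0;0,1)\le\frac{\theta T+\rho}\sigma\le\sigma^2(1-z)(1-\nu z)+\frac\rho\sigma=\frac{\Lambda^2}{w_0}+\frac\rho\sigma .$$
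The right side is bounded, which is a contradiction. This completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 2

Let $t/T\to s>0$. The arguments use only that the label function $n(r)$ is nondecreasing, with $n(0)=1$ and $n(r)/L\to r$.

### 6.1 A tail bound

Choose a constant $C_0\ge t/(8\omega^2)$. Start all labels $n\ge1$ at site $-1$. We claim that for an integer $j=pt-\omega\xi$ with $\xi>0$,
$$P(Z_n(t)<j)\le\exp\Big(-\frac{\xi^2}{16C_0}+\frac{8C_0\,n}{L\xi}\Big).\tag{12}$$

This is trivial for $j<0$, so let $j\ge0$. The initial height dominates that of $P_{z_-,z_+}$. By Lemma 10, for any $x>0$ the probability is at most $\Omega(e^{-2x/\omega})/\Omega(e^{-x/\omega})$.

Write $\Omega(w)=u^n\,E\,w^{\mathrm{Bin}(t,p)-j}$. By Hoeffding's lemma, the numerator is at most $e^{-2x\xi+4C_0x^2}$. In the denominator,
$$\frac1u=1+\frac{1-\nu}{e^{x/\omega}-1}\le1+\frac1{Lx}.$$
By Jensen's inequality, the denominator is therefore at least $e^{-x\xi-n/(Lx)}$. Taking $x=\xi/(8C_0)$ gives (12).

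### 6.2 One time

Apply Lemma 6 with $N=n(r_m)$. Use the level $A_i=\lceil pt+\omega a_l\rceil$, where $l$ is the least index with $i\le n(r_l)$.

For large $T$ we have $0<\nu<1$. The integrand of $M_{in}$ has no pole at $1/\nu$ if $n\ge i$, and no pole at $1$ if $n<i$. If $n=i$, its residue at $1$ equals $1$.

Subtract from each row of $M$ the next row. This gives $\det M=\det(I+K^T)$, where
$$K^T_{in}=\frac1{2\pi i}\oint_{|w|=e^{\pm1/\omega}}u^{i-n}\,w^{Z_n(0)}\big(w^{-A_i}-u\,w^{-A_{i+1}}\big)(1-p+pw)^t\,\frac{dw}{w-1}.$$
The sign is $+$ for $n>i$ and $-$ for $n\le i$. The term with $A_{N+1}$ is omitted.

Put $w=e^{x/\omega}$, with $\operatorname{Re}x=\pm1$ and $|\operatorname{Im}x|\le\pi\omega$. We have the following estimates.

* The function $w^{-pt}(1-p+pw)^t$ converges to $e^{sx^2/2}$. Its modulus is at most $Ce^{-c(\operatorname{Im}x)^2}$.
* We have $|1-w|\ge c/\omega$, and $dw/(w-1)\to dx/x$.
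* We have $1/u=1+(1-\nu)w/(1-w)=1+O(1/L)$ uniformly, and $L(1-u)\to-1/x$. So $u^{i-n}$ is bounded, and it converges to $e^{-(r'-r)/x}$ when $i/L\to r$ and $n/L\to r'$.
* By monotonicity, $Z_{n(r')}(0)/\omega$ is bounded on $[0,r_m]$. It converges to $X_0(r')$ for almost every $r'$, and at each $r_l$.

Consequently the $m$ rows $i=n(r_l)$ are $O(1)$ and converge to $K(r_l,\cdot)$. The other rows are $O(1/L)$, and after multiplication by $L$ they converge almost everywhere to $K(r,\cdot)$.

Expand $\det(I+K^T)$ in principal minors. By Hadamard's inequality, the minors of size $k$ contribute at most $C^kk^{k/2}/k!$ in total. Dominated convergence gives the right side of (5), which is continuous in $(a_l)$.

The variables $X^T_s(r)$ are tight. For the upper tail, compare with the first particle, which is a Bernoulli walk. For the lower tail, move the first $n(r)$ particles back to $Z_{n(r)}(0)$ and use (12).

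So $X^T_s$ converges in law in $\mathcal S$. The limit law $P_s(X_0,\cdot)$ is given by (5), and does not depend on the approximating sequence.

### 6.3 Several times

Every element of $\mathcal S$ is a limit of rescaled configurations: prescribe rounded values on a slowly growing finite subset of $\mathcal I$, and interpolate monotonically.

Suppose that uniformly bounded functions $f_T$ satisfy $f_T(X_0^T)\to f(X_0)$ whenever $X^T_0\to X_0$. By §6.2 and Skorokhod's representation, the functions $X^T_0\mapsto E f_T(X^T_s)$ have the same property, with limit $P_sf$.

Apply this repeatedly, using the Markov property of GTASEP. All multi-time laws converge to those of the chain with kernels $P_s$. Comparing one step with two steps gives $P_{s+s'}=P_sP_{s'}$. This proves (a).

### 6.4 Two-sided data

Let $Z^k$ be the system in which the labels below $n(-k)$ are sent to $+\infty$. Part (a) applies to $Z^k$ after shifting labels. It therefore suffices to show that, for $n=n(r)$,
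$$\lim_{k\to\infty}\limsup_{T\to\infty}P\big(Z^k_n(t)\ne Z_n(t)\big)=0.\tag{13}$$

For each integer $i\ge k$, let $V^i$ be the step configuration with the labels below $n(-i-1)$ at $+\infty$, and all others at $Z_{n(-i)}(0)$. Initially
$$\min\Big(Z^k,\ \inf_{i\ge k}V^i\Big)\le Z\le Z^k .$$
By (1), this remains true at all times.

Apply (12) to $V^i$, with $\xi$ equal to $X^T_0(-i)/2$ up to rounding. For large $k$, the rank of particle $n$ in $V^i$ is at most $2Li$. By the growth assumption, $\xi/i^{1/3}$ is as large as we wish. Hence, for large $k$,
$$P\big(V^i_n(t)<pt+\omega k^{1/3}\ \text{ for some }i\ge k\big)\le\sum_{i\ge k}e^{-i^{2/3}} .$$

On the other hand, removing all particles ahead of $n$ shows that $Z^k_n(t)$ is at most $Z_n(0)$ plus a $\mathrm{Bin}(t,p)$ variable. So $Z_n^k(t)<pt+\omega k^{1/3}$ with probability tending to one as $k\to\infty$, uniformly in large $T$. This proves (13), and hence (b). $\square$

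## 7. Proof of Corollary 3

**(a)** Fix a large $\tau$. In the regime of Theorem 2, choose $z$ so that $1-w_0=\tau/\omega$. As $T\to\infty$, we have $(1-z)L\to1/\tau$ and $(1-\nu)/(1-z)\to0$. By (2) and (4),
$$\Lambda\to\Lambda_\tau,\quad \frac\sigma L\to\tau\Lambda_\tau,\quad \frac{\rho\omega}L\to\tau^2,\quad \frac\ell\omega\to\frac{\Lambda_\tau^2}\tau,\quad \frac{\theta T}L\to\frac{\tau^3}2,\quad \frac{(J-p\rho)T}L\to-\tau^3 .$$
The last limit uses $J=p\rho w_0/(1-p+pw_0)$.

In the wedge case, take step data. In the Lipschitz case, take
$$H_0(j)=\lfloor-\rho j-\sigma h_0(j/\ell)\rfloor .$$
This is nonincreasing once $\Lambda$ exceeds the Lipschitz constant. Its inverse $X^T_0$ converges to the stated $X_0$, and grows linearly as $r\to-\infty$, uniformly in large $T$.

Let $n=n(r)$, with $r$ as in the statement. Then $(\theta\lfloor Ts\rfloor-n)/(\rho\ell)\to y$. By Theorem 2, the left side of (3) converges in law as $T\to\infty$ to the left side in Corollary 3(a). This holds jointly for finitely many $(y,s)$.

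Now let $\tau_k\to\infty$. Choose $T_k\ge k$ so large that all these approximations are accurate to within $1/k$, using the Prokhorov metric for the laws. Along this sequence $\Lambda\to\infty$, and the initial data satisfy the assumptions of Theorem 1(b). Theorem 1 allows arbitrary parameter sequences, so (3) applies and gives the claim.

**(b)** Apply (5) with labels $\epsilon r_l$. The kernel stays bounded, and the Lebesgue part of $\mathsf m$ has mass tending to $0$. With $\mathsf N$ the standard normal distribution function,
$$G_s(\epsilon r,b)\to\mathsf N(b/\sqrt s)-1_{r\le0}.$$
So only the $m$ atoms contribute in the limit. Undoing the row differences, the limit is
$$\det\Big[\mathsf N\Big(\frac{X_0(r_{l'})-a_l}{\sqrt s}\Big)-1_{l'<l}\Big]_{l,l'=1}^m .$$
After a reflection of space, this is Warren's formula [Wa] for the probability that coalescing Brownian motions started at the points $X_0(r_l)$ lie above the levels $a_l$ at time $s$. $\square$
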